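\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Top}{top}
\allowdisplaybreaks

\title{Tight Coresets for Ordered Weighted Clustering in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coresets for ordered weighted clustering, whose basic objective charges a set of $k$ centers for the $p$ farthest of the $n$ data points. In $\R^d$ with $d$ fixed and $k>d$, we show that the optimal size of a coreset with relative error $\eps$ for all $p$ at once is
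\[
\Theta_d\left(\min\left\{n,\ \frac{k}{\eps^{d}}\left(1+\frac{\log(n/k)}{\log(1/\eps)}\right)\right\}\right).
\]
The previous upper bound was quadratic in both $k$ and $\log n$. When the dimension is unrestricted, $k\geq2$, $p\geq\alpha n$ and distances are raised to a constant power $z\geq1$, we show that the optimal size is
\[
\widetilde\Theta_z\left(\frac{k}{\alpha\eps^{2}}\min\left\{(1+\alpha k)^{z/(z+2)},\ \eps^{-z}\right\}\right).
\]
\end{abstract}

\section{Introduction}

We determine how small a coreset for ordered weighted clustering can be. Let $X\subset\R^d$ consist of $n$ points, let $\calC$ be a set of at most $k$ centers, and let $d_1\geq\dots\geq d_n$ be the distances from the points to $\calC$. For weights $v_1\geq\dots\geq v_n\geq0$, the \emph{ordered $k$-median} cost of $\calC$ is $\sum_i v_id_i$. Every such cost is a nonnegative combination of the \emph{$p$-centrum} costs
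\[
\cost_p(X,\calC)=d_1+\dots+d_p,\qquad p\in[n].
\]
The case $p=1$ is $k$-center, and the case $p=n$ is $k$-median. For $p=\alpha n$, the ratio $\cost_p/p$ is the conditional value at risk of the distance to $\calC$.

A \emph{coreset} is a small weighted set on which every $\calC$ has nearly the same cost as on $X$. It is \emph{simultaneous} if this holds for every $p$, and hence for every weight vector (see Section~\ref{sec:prelim}).

For $p=n$, with distances raised to the power $z$, the optimal size over all dimensions is known to be $\tilde\Theta(Q_z(k,\eps))$, where $Q_z(k,\eps)=k\eps^{-2}\min\{k^{z/(z+2)},\eps^{-z}\}$ \cite{CLSS22,CLS22,HLW24,HHLX26}.

Much less is known for $p<n$. Braverman, Jiang, Krauthgamer and Wu~\cite{BJKW19} introduced coresets for ordered $k$-median in fixed dimension. They obtained size $O(k^2\eps^{-d-1})$ for a single $p$ and size $O(k^2\eps^{-d}\log^2n)$ for a simultaneous coreset, and showed that a simultaneous coreset needs $\Omega(\log n)$ points. To our knowledge these bounds have not been improved. They leave two questions. What is the optimal size of a simultaneous coreset? And what is the optimal size in high dimension, where $p=1$ allows no compression but $p=n$ allows size $\mathrm{poly}(k/\eps)$?

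In this paper, we answer the first question up to a constant factor whenever $k>d$, and the second up to polylogarithmic factors. Our method comes from the recent work of Huang, Li and Wu~\cite{HLW26} on clustering with outliers. In their problem the farthest points are discarded, and in ours they are the only points that count.

\subsection{Preliminaries}\label{sec:prelim}

Datasets are multisets, center sets have at most $k$ points, and $0<\eps<1/2$. We write $B(a,r)$ for the closed ball of radius $r$ around $a$, $t_+=\max\{t,0\}$ and $f_\calC(x)=\dist^z(x,\calC)$. In results on fixed dimension we take $z=1$, and constants may depend on $d$. In the other results $z\geq1$ is fixed, constants may depend only on $z$, and $\tilde O(\cdot)$ hides powers of $\log(2k/(\alpha\eps))$.

\paragraph{Top sums.} Let $E$ be a finite set with weights $w_E\geq0$; an unweighted set has unit weights. For $f\geq0$ and real $p>0$, let
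\[
\Top_p(E,f)=\max\Big\{\sum_{x\in E}a_xf(x)\ :\ 0\leq a_x\leq w_E(x),\ \sum_{x\in E}a_x\leq p\Big\},
\qquad \cost_p(E,\calC)=\Top_p(E,f_\calC).
\]
As a function of $f$, $\Top_p$ is monotone, homogeneous and subadditive. The maximum is attained greedily, so
\begin{equation}\label{eq:layer}
\Top_p(E,f)=\int_0^\infty\min\{p,\ w_E(f>t)\}\,dt .
\end{equation}
In particular, $\Top_p$ is nondecreasing in $p$ and $\Top_p/p$ is nonincreasing in $p$.

\paragraph{Coresets.} A weighted subset $S\subseteq X$ is an \emph{$\eps$-coreset for $p$} if, for every center set $\calC$,
\[
|\cost_p(S,\calC)-\cost_p(X,\calC)|\leq\eps\cost_p(X,\calC).
\]
It is a \emph{simultaneous $\eps$-coreset} if it is an $\eps$-coreset for every $p\in[n]$.

\paragraph{ReLU sums.} For a threshold $u\geq0$, let
\[
G_u(E,f)=\sum_{x\in E}w_E(x)\,(f(x)-u)_+ .
\]
The next identity is classical \cite{RU00,OT03}. Its counterpart for trimmed sums is \cite[Lemma~1.1]{HLW26}.

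\begin{lemma}\label{lem:dual}
$\Top_p(E,f)=\min_{u\geq0}\{pu+G_u(E,f)\}$.
\end{lemma}
\begin{proof}
For feasible $(a_x)$ and $u\geq0$, we have $\sum_x a_xf(x)\leq u\sum_xa_x+\sum_xa_x(f(x)-u)_+\leq pu+G_u(E,f)$. Now let $u$ be the least nonnegative number with $w_E(f>u)\leq p$. Put $a_x=w_E(x)$ where $f(x)>u$ and $a_x=0$ where $f(x)<u$. If $u>0$, then $w_E(f\geq u)>p$, so the remaining $a_x$ can be chosen with $\sum_xa_x=p$. Both inequalities are then equalities.
\end{proof}

\subsection{Our Results}

Our first theorem concerns fixed dimension.

\begin{theorem}\label{thm:fixed}
Let $d\geq1$ be fixed, $z=1$ and $n\geq k\geq1$. Every set of $n$ points in $\R^d$ has a simultaneous $\eps$-coreset of size $O_d(N_d(k,n,\eps))$, with integer weights summing to $n$, where
\[
N_d(k,n,\eps)=\min\left\{n,\ \frac{k}{\eps^d}\left(1+\frac{\log(n/k)}{\log(1/\eps)}\right)\right\}.
\]
\end{theorem}

Because the weights are integers, this coreset is itself a multiset of $n$ points. If $\Top_p$ of one nonnegative vector is at most $\Top_p$ of another for all $p\in[n]$, then the same inequality holds for every monotone symmetric norm (see, e.g., \cite{CS19}). The coreset therefore preserves every monotone symmetric norm of the distance vector to within $1\pm\eps$.

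Our second bound depends on neither $d$ nor $n$.

\begin{theorem}\label{thm:free}
Let $z\geq1$ be fixed and $0<\alpha\leq1$. Every set of $n$ points in a Euclidean space has a weighted subset of size $\tilde O(k\alpha^{-1}\eps^{-2}\Lambda)$ that is an $\eps$-coreset for every real $p\in[\alpha n,n]$, where
\[
\Lambda=\min\{(1+\alpha k)^{z/(z+2)},\ \eps^{-z}\}.
\]
\end{theorem}

For $\alpha=1$ this is $\tilde O(Q_z(k,\eps))$. For $\alpha\leq1/k$ it is $\tilde O(k/(\alpha\eps^2))$ for every $z$, so the superlinear dependence on $k$ in ordinary clustering disappears. Both theorems have matching lower bounds.

\begin{theorem}[Summary of Theorems~\ref{thm:lbfree} and~\ref{thm:lbfixed}]
Let $\eps$ be sufficiently small. If $k>d$, then for every $n\geq k$ some set of $n$ points in $\R^d$ needs a simultaneous $\eps$-coreset of size $\Omega_d(N_d(k,n,\eps))$. If $k\geq2$, then for every $\alpha$ some Euclidean dataset needs an $\eps$-coreset of size $\Omega_z(k\alpha^{-1}\eps^{-2}\Lambda/\log^3(1/\eps))$ for the single value $p=\alpha n$.
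\end{theorem}

We do not determine the optimal size for $k\leq d$ in fixed dimension, nor the logarithmic factors in Theorem~\ref{thm:free}. We also make no claims about running time.

\subsection{Technical Overview}

\paragraph{Upper bounds.} Following \cite{HLW26}, we never ask for the ReLU sums of $X$ and $S$ to be close. We ask only that each is bounded by the other after the loss in the other has been slightly increased. By Lemma~\ref{lem:dual}, this is enough.

In high dimension, consider $k$ clusters of radius $1$ and a sample of size $s$. A two-sided bound on $G_u$ has error about $n\sqrt{k/s}$. The error we can afford is $\eps\alpha n$, so this would require $s\approx k/(\alpha\eps)^2$. Raising the loss by $\eps$ creates a negative term proportional to the mass above the threshold, and that same mass controls the variance. This is the mechanism of \cite[Lemma~2.2]{HLW26}. It reduces the error to about $nk/(\eps s)$, which gives $s\approx k/(\alpha\eps^2)$.

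Two changes are needed in our setting. First, a cluster may lie far above the threshold, so our ReLU functions can be much larger than their variation on a cluster. We chain the differences between paired draws from the same cluster. Second, the sampling rate must reflect how many clusters can be far from $\calC$ before they fill the top $\alpha n$ positions. This is the source of $\Lambda$.

In fixed dimension, we solve $k$-center with outliers at $O(\log(n/k))$ dyadic radii and place a grid around each solution. This already gives size $O(k\eps^{-d}\log(2n/k))$. To remove a factor $\log(1/\eps)$, we group consecutive radii into blocks on which the number of outliers grows by a factor $O(\eps^{-1/4})$, and use one coarse grid per block. For small $p$ the coarse grid is accurate enough. For large $p$ it is not, but random representatives make the errors in the ReLU sums cancel.

\paragraph{Lower bounds.} In high dimension, we adapt the array of hard cells from \cite{HLW26}. A few rows are placed far from the centers, and extra centers reveal the error in their cells. We arrange for these rows to lie entirely within the top $p$ positions, both in $X$ and in the coreset. The number of rows can then be multiplied by $1/\alpha$. When there are too many rows to give each its own center, a single tilted center separates the far row from the rest.

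In fixed dimension, $d+1$ centers at the vertices of a simplex create a sharp local maximum of the distance at any chosen point. This forces $\Omega(\eps^{-d})$ coreset points at each of a sequence of nested scales. The multiplicities need to grow only by $\mathrm{poly}(1/\eps)$ from one scale to the next. Nested scales were used for the $\Omega(\log n)$ bound in \cite{BJKW19}, and far-apart copies in \cite{BBH20}.

\subsection{Related Work}

Constant-factor approximations are known for ordered $k$-median \cite{BSS18,CS18} and for clustering under any monotone symmetric norm \cite{CS19}; see \cite{PS26} for a recent approach by adaptive sampling. Bachem, Lucic and Lattanzi~\cite{BLL18} constructed coresets that serve a range of exponents $z$ at once. Coresets for $k$-median in small dimension are studied in \cite{HM04,HHHW23}. Prabhu et al.~\cite{PSSW26} analyze capacitated clustering through concentration in the dual. We also use exponential grids \cite{HM04}, ring sampling \cite{Che09} and offset Rademacher averages \cite{LRS15}.

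\section{Upper Bounds}

We state one comparison lemma for each theorem and prove the lemmas afterwards.

For the first lemma, let $Y$ be the disjoint union of nonempty clusters $Y_1,\dots,Y_g$, where $g\leq k$ and $Y_i\subseteq B(a_i,r)$. Draw $t_i$ independent uniform points from $Y_i$, and give each the weight $|Y_i|/t_i$. Let $S$ be the resulting weighted set, let $s=\sum_it_i$, and suppose that every draw has weight at most $W$. For $J\subseteq[g]$, let $Y_J$ and $S_J$ be the parts of $Y$ and $S$ in the clusters indexed by $J$. Cluster $i$ is in \emph{band $\rho$} for $\calC$ if
\[
\rho r\leq r+\dist(a_i,\calC)<2\rho r .
\]

\begin{lemma}\label{lem:offset}
Let $\rho,j\geq1$, $M_\rho=\rho^{z-1}r^z$, $0<\beta\leq M_\rho$ and $L_0=\log(4ks\rho M_\rho/\beta)$. If $(E,E')$ is $(Y,S)$ or $(S,Y)$, then
\[
\E\sup_{\calC,u,J}\big(G_u(E_J,f_\calC)-G_u(E'_J,f_\calC+\beta)\big)\lesssim L_0^3\,k\min\{j,\rho^2\}\,\frac{WM_\rho^2}{\beta}.
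\]
The supremum is over center sets $\calC$, thresholds $u\geq0$ and possibly empty sets $J$ of at most $j$ clusters, all in band $\rho$ for $\calC$.
\end{lemma}

For the second lemma, let $d$ be fixed, $z=1$, $b=\lceil\frac14\log_2(1/\eps)\rceil$ and $M=2^b$.

\begin{lemma}\label{lem:block}
Let $r,m>0$. Suppose that $Y\subset\R^d$ has at most $Mm$ points and is covered by a family containing $k$ balls of radius $2^{1-i}r$ for each $i=0,\dots,b-1$. Then there is a map $\pi\colon Y\to Y$ with $O(k\eps^{-d})$ distinct values and $\|x-\pi(x)\|\leq\eps r$ such that, for all $\calC$, all $u\geq0$ and either ordering $(y,y')$ of the functions $f_\calC$ and $f_\calC\circ\pi$,
\[
G_u(Y,y)\leq G_u\big(Y,y'/(1-\eps)\big)+5\eps mr .
\]
\end{lemma}

In both proofs below we obtain relative error $O(\eps)$. Dividing $\eps$ by a constant then gives the theorem.

\subsection{Proof of Theorem~\ref{thm:fixed}}

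Taking $S=X$ gives size at most $n$, and it also handles the case in which $X$ has at most $2k$ distinct points. Assume that it has more.

\paragraph{Scales.} Let $m(r)$ be the minimum, over sets $A$ of at most $k$ centers, of the number of points with $\dist(x,A)>r$. This function is nonincreasing, exceeds $k$ for small $r$ and vanishes for large $r$. Choose $r_0$ with $m(2r_0)\leq k<m(r_0)$. Let $I=\lceil\log_2(n/k)\rceil$. For $-1\leq i\leq I$, let $r_i=2^{-i}r_0$ and $m_i=m(r_i)$, and let $A_i$ attain $m_i$.

For every $\calC$ and $t\leq r_i$, at least $m_i$ points are farther than $t$ from $\calC$. Integrating over the intervals $[r_i/2,r_i]$ in \eqref{eq:layer} gives
\begin{equation}\label{eq:Phi}
\Phi_p:=\sum_{i=0}^Ir_i\min\{p,m_i\}\leq2\cost_p(X,\calC).
\end{equation}

The \emph{level} of $x$ is the largest $i\in\{-1,\dots,I\}$ with $\dist(x,A_i)\leq r_i$. At most $m_{-1}\leq k$ points have no level, and we set $\pi(x)=x$ for them. For $0\leq i\leq I+1$, let $Y_i$ consist of the points of level $i-1$. Then $Y_i$ is covered by $k$ balls of radius $r_{i-1}$. A point of level less than $t$ is farther than $r_t$ from $A_t$, so
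\begin{equation}\label{eq:mass}
|Y_0\cup\dots\cup Y_t|\leq m_t\qquad(0\leq t\leq I).
\end{equation}

\paragraph{Construction.} Cover $Y_{I+1}$ by $O(k\eps^{-d})$ grid cells of diameter $\eps r_I$, and let $\pi$ send the points of each cell to one of them.

Split $\{0,\dots,I\}$ into maximal intervals on which $\lfloor\log_M(m_i/k)\rfloor$ is constant. Cut each interval into \emph{blocks} of at most $b$ consecutive indices, all but one of length exactly $b$. Since $k<m_0\leq\dots\leq m_I\leq n$, there are $O(1+\log(n/k)/\log(1/\eps))$ blocks. For a block $\{s,\dots,t\}$, inequality \eqref{eq:mass} gives $|Y_s\cup\dots\cup Y_t|\leq m_t\leq Mm_s$. We define $\pi$ on this union by Lemma~\ref{lem:block}, with $r=r_s$ and $m=m_s$.

Let $S$ be the image of $\pi$, with each point weighted by the size of its preimage. It has the required size, and $\cost_p(S,\calC)=\Top_p(X,f_\calC\circ\pi)$.

\paragraph{Error.} Fix $\calC$, $p\in[n]$ and an ordering $(y,y')$ of $f_\calC$ and $f_\calC\circ\pi$. Call a block with first index $s$ \emph{small} if $m_s<p$, and \emph{large} otherwise. The additive errors of Lemma~\ref{lem:block} on the small blocks sum to at most $5\eps\Phi_p$.

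Let $\delta$ be $\eps$ times the largest of $r_I$ and the radii $r_s$ of the large blocks. Outside the small blocks, $\pi$ moves each point by at most $\delta$, so $y\leq y'+\delta$ there. For a large block, $pr_s=r_s\min\{p,m_s\}\leq\Phi_p$. Also $pr_I\leq pr_0k/n\leq r_0\min\{p,k\}\leq\Phi_p$. Hence $p\delta\leq\eps\Phi_p$, and for every $u\geq0$,
\[
p(u+\delta)+G_{u+\delta}(X,y)\leq pu+G_u\big(X,y'/(1-\eps)\big)+6\eps\Phi_p .
\]
Minimizing over $u$ and using Lemma~\ref{lem:dual} and \eqref{eq:Phi}, we obtain
\[
\Top_p(X,y)\leq\frac{\Top_p(X,y')}{1-\eps}+12\eps\cost_p(X,\calC).
\]
The two orderings together give relative error $O(\eps)$. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

We use the bound for $p=n$ on a small part of the data.

\begin{fact}[{\cite{CLSS22,HLW24}; also \cite[Theorem~1.2]{HLW26} with $m=0$}]\label{fact:vanilla}
Every finite Euclidean set $Z$ has a weighted subset $S$ of size $\tilde O(Q_z(k,\eps))$ such that $\sum_{x\in S}w_S(x)f_\calC(x)\in(1\pm\eps)\sum_{x\in Z}f_\calC(x)$ for every set $\calC$ of $k$ centers.
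\end{fact}

Let $p_0=\alpha n$ and $L=\log(2k/(\alpha\eps))$. Let $A$ be the union of optimal center sets for $p=n$ and for each $p=2^ip_0<n$ with $i\geq0$. Then $|A|\leq\bar k:=k\lceil2+\log_2(1/\alpha)\rceil$. Put $\tau=\cost_{p_0}(X,A)/p_0$. If $\tau=0$, then $X$ has at most $\bar k$ distinct points and we are done, so assume $\tau>0$. For a center set $\calC$, write $\Phi=\cost_{p_0}(X,\calC)$. Each $p\in[p_0,n]$ satisfies $p\leq p'\leq2p$ for one of the listed values $p'$. Therefore
\begin{equation}\label{eq:A}
p_0\tau\leq\Phi\leq\cost_p(X,\calC),\qquad \cost_p(X,A)\leq2\cost_p(X,\calC).
\end{equation}

\paragraph{Outer points.} Let $Z=\{x\in X:f_A(x)>\tau/\eps\}$. The definition of $\tau$ gives $|Z|\leq\eps p_0$. Replace $Z$ by the set $S_Z$ from Fact~\ref{fact:vanilla}. Its size is within the claimed bound, since $Q_z(k,\eps)\leq k\alpha^{-1}\eps^{-2}\Lambda$. Moving the centers to infinity shows that $S_Z$ has total weight at most $2\eps p_0$. Also $\sum_{x\in Z}f_\calC(x)\leq\Phi$, because $|Z|\leq p_0$. Since $f-u\leq(f-u)_+\leq f$, either ordering $(E,E')$ of $Z$ and $S_Z$ satisfies
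\begin{equation}\label{eq:outer}
G_u(E,f_\calC)\leq G_u(E',f_\calC)+2\eps p_0u+\eps\Phi .
\end{equation}

\paragraph{Rings and sampling.} For $x\notin Z$, let $r(x)$ be the least number of the form $2^i(\alpha\tau)^{1/z}$, with $i\geq0$ an integer, that is at least $\dist(x,A)$. It takes $O(L)$ values. Set $r(x)=0$ on $Z$. Then $r(x)^z\leq2^zf_A(x)+\alpha\tau$. By \eqref{eq:A} and $\cost_n(X,A)\leq n\tau$,
\begin{equation}\label{eq:r}
\Top_p(X,r^z)\lesssim\cost_p(X,\calC)\quad(p_0\leq p\leq n),\qquad\sum_{x\in X}r(x)^z\lesssim n\tau .
\end{equation}
A \emph{ring} consists of the points outside $Z$ with a given value $r$ of $r(x)$. Split each ring into at most $\bar k$ clusters by the nearest center in $A$. Let
\[
T=\left\lceil\frac{L^{11}\Lambda}{\alpha\eps^2}\right\rceil,\qquad W_r=\frac{n}{\bar kT}\min\Big\{1,\frac{\tau}{r^z}\Big\}.
\]
From a cluster $Y_i$ in ring $r$, draw $t_i=\max\{T,\lceil|Y_i|/W_r\rceil\}$ independent uniform points of weight $w_i=|Y_i|/t_i$. Thus $w_i\leq W_r$ and $|Y_i|\geq Tw_i$. Let $S$ consist of these draws and $S_Z$. By \eqref{eq:r}, the number of draws is $O(\bar kTL)$, as required.

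For the analysis, divide each ring into $O(L)$ \emph{classes}. Let $h^*=\lceil z\log_2(1/\eps)\rceil$. For $0\leq h<h^*$, the class with parameter $W=2^{-h}W_r$ contains the clusters with $W/2<w_i\leq W$. The other clusters form the \emph{last class}, with $W=2^{-h^*}W_r\leq\eps^zW_r$.

\paragraph{Distant clusters.} We use the bands $\rho=1,2,4,\dots$. Any two points $x,x'$ of a cluster in band $\rho$ satisfy $\dist(x,\calC)\geq(\rho-2)r$ and $\dist(x',\calC)\leq\dist(x,\calC)+2r$. If $\rho>C_z/\eps$ for a large constant $C_z$, it follows that $f_\calC(x')\leq(1+\eps)f_\calC(x)$. A cluster and its sample have the same total weight. Hence either ordering $(E,E')$ of the two satisfies
\begin{equation}\label{eq:distant}
G_u(E,f_\calC)\leq G_u(E',(1+\eps)f_\calC).
\end{equation}

\paragraph{The other clusters.} For $\rho\leq C_z/\eps$, let $\beta=c_z\eps\rho^zr^z$. In band $\rho$ we have $\dist(x,\calC)+r\geq\rho r/2$. So we may choose $c_z>0$ such that $\beta\leq M_\rho$ and $\beta\leq\eps(f_\calC+r^z)$ on the band.

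Apply Lemma~\ref{lem:offset}, with $\bar k$ in place of $k$, to every ring, class, band $\rho\leq C_z/\eps$, power of two $j\leq2\bar k$, and ordering. There are $O(L^4)$ applications. Each supremum is nonnegative, and each has $L_0=O(L)$. By Markov's inequality, we can fix a sample for which every supremum is at most
\begin{equation}\label{eq:Psi}
O(L^7\Psi/\eps),\qquad\text{where }\Psi=\bar k\min\{j,\rho^2\}\rho^{z-2}Wr^z .
\end{equation}

Now fix $\calC$, a ring, a class and a band $\rho\leq C_z/\eps$. Let $J$ be the set of clusters of this class in this band. If $J\neq\emptyset$, choose $j$ with $|J|\leq j<2|J|$. We claim that
\begin{equation}\label{eq:claim}
\Psi\lesssim\frac{L\Lambda\Phi}{\alpha T}.
\end{equation}
Since $\bar kW_rr^z\leq n\tau/T\leq\Phi/(\alpha T)$, we always have
\begin{equation}\label{eq:first}
\Psi\leq\rho^z\,\frac{W}{W_r}\cdot\frac{\Phi}{\alpha T}.
\end{equation}
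This proves \eqref{eq:claim} for $\rho\leq2$ and for the last class. In the remaining cases, the clusters in $J$ contain at least $jTW/4$ points, each at distance at least $\rho r/2$ from $\calC$. Thus
\[
\Phi\gtrsim\min\{p_0,jTW\}\,\rho^zr^z .
\]
If the minimum is $p_0$, then $\bar kW\leq n/T$ gives $\Psi\leq n\rho^zr^z/T\lesssim\Phi/(\alpha T)$. Otherwise $\Psi\leq\bar kj\rho^{z-2}Wr^z\lesssim\bar k\Phi/(T\rho^2)$. Together with \eqref{eq:first}, this gives
\[
\Psi\lesssim\min\Big\{\rho^z,\frac{\alpha\bar k}{\rho^2}\Big\}\frac{\Phi}{\alpha T}
\lesssim\min\{(\alpha\bar k)^{z/(z+2)},\eps^{-z}\}\frac{\Phi}{\alpha T},
\]
and \eqref{eq:claim} follows because $\bar k\lesssim kL$.

\paragraph{Conclusion.} There are $O(L^3)$ choices of ring, class and band. By \eqref{eq:Psi} and \eqref{eq:claim}, their errors sum to $O(L^{11}\Lambda\Phi/(\alpha\eps T))=O(\eps\Phi)$. Let $F(x)=(1+\eps)f_\calC(x)+\eps r(x)^z$. Adding \eqref{eq:outer} and \eqref{eq:distant}, we find that for all $u\geq0$ and either ordering $(E,E')$ of $X$ and $S$,
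\[
G_u(E,f_\calC)\leq G_u(E',F)+2\eps p_0u+O(\eps\Phi).
\]
For $p\in[p_0,n]$, take the threshold $u$ that is optimal for $\Top_p(E',F)$ in Lemma~\ref{lem:dual}. Then
\[
\cost_p(E,\calC)\leq(1+2\eps)\Top_p(E',F)+O(\eps\Phi).
\]
Sampling preserves the weight of each ring, so $\Top_p(S,r^z)=\Top_p(X,r^z)$. Subadditivity, \eqref{eq:A} and \eqref{eq:r} now yield
\[
\cost_p(E,\calC)\leq(1+O(\eps))\cost_p(E',\calC)+O(\eps)\cost_p(X,\calC).
\]
The two orderings together give relative error $O(\eps)$. \qed

\subsection{Proof of Lemma~\ref{lem:offset}}

We need the following nets. A center set with fewer than $k$ points can be padded with distant centers.

\begin{fact}[{\cite[Lemma~2.5]{HLW26}}]\label{fact:net}
Let $r>0$, $1\leq k'\leq k$, $\rho\geq1$ and $0<\eta<1$, and let $P$ be a finite nonempty subset of $\bigcup_{i\leq k'}B(a_i,r)$. Consider the sets $\calC$ of $k$ centers with $\rho r/4\leq r+\dist(a_i,\calC)\leq4\rho r$ for all $i\leq k'$. Their distance vectors $(\dist(x,\calC))_{x\in P}$ have an $\eta r$-net in $\ell_\infty$ of logarithmic size $O(k\eta^{-2}\min\{k',\rho^2\}\log(2k|P|\rho/\eta))$.
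\end{fact}

\paragraph{A second sample.} Let $S'$ be an independent copy of $S$. The sampling is unbiased, so by Jensen's inequality it suffices, for either ordering, to bound
\begin{equation}\label{eq:ghost}
\E\sup_{\calC,u,J}\big(G_u(S_J,f_\calC)-G_u(S'_J,f_\calC+\beta)\big).
\end{equation}
On the clusters in $J$ we have $f_\calC\leq(2\rho r)^z$. Larger thresholds give a nonpositive value, and $J=\emptyset$ gives zero, so we may assume $u\leq(2\rho r)^z$. Pair the draws of $S$ and $S'$ within each cluster. Write $(x_a,x'_a)$ for pair $a\in[s]$ and $w_a\leq W$ for the weight of each of its draws.

\paragraph{Nets.} Let $\theta_h=2^h\beta/8$, and let $H$ be the least integer with $\theta_H\geq M_\rho$. Then $\theta_H<2M_\rho$ and $H=O(L_0)$. For a query $(\calC,u,J)$, put $\psi=f_\calC-u+\beta/2$ on the points of $S_J\cup S'_J$.

For each $0\leq h\leq H$, apply Fact~\ref{fact:net} to these points with $\eta=c\theta_h/M_\rho$, for a small constant $c$. Clip the net vector to $[0,2\rho r]$, raise it to the power $z$, and round $u$ to a multiple of $\theta_h/2$. The function $t\mapsto t^z$ is $z(2\rho r)^{z-1}$-Lipschitz on $[0,2\rho r]$. We therefore obtain a function $\psi_h$ with $|\psi_h-\psi|\leq\theta_h$. There are at most $2^k$ sets $J$ and $O(\rho M_\rho/\beta)$ rounded thresholds. So the number $N_h$ of possible pairs $(J,\psi_h)$ satisfies
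\begin{equation}\label{eq:Nh}
\log N_h\lesssim k\min\{j,\rho^2\}(M_\rho/\theta_h)^2L_0 .
\end{equation}
We make all these choices depend only on the set $S\cup S'$ and the query.

\paragraph{Truncation.} Let $B=\{\psi_0>0\}$ and define
\[
F_0=(\psi_0+\theta_0)\one_B,\qquad F_h=(\psi_h-2\theta_h)_+\quad(1\leq h\leq H),\qquad F_{H+1}=0 .
\]
We extend these functions by zero outside the clusters in $J$. On those clusters, $|F_h-\psi_+|\leq3\theta_h$ for $h\leq H$. If $F_h(x)>0$ with $h\geq1$, then $\psi(x)>\theta_h$, so $x\in B$. Thus every $F_h$ vanishes outside $B$. Moreover, on the clusters in $J$,
\begin{align*}
(f_\calC-u)_+&=(\psi-4\theta_0)_+\leq F_0-\theta_0\one_B,\\
(f_\calC+\beta-u)_+&=(\psi+4\theta_0)_+\geq F_0+\theta_0\one_B .
\end{align*}
Indeed, on $B$ the two right-hand sides are $\psi_0>0$ and $\psi_0+2\theta_0$. Outside $B$ they are zero and $\psi\leq\theta_0$.

Let $\chi_a=\max\{\one_B(x_a),\one_B(x'_a)\}$. Exchanging the two points of a pair preserves the joint distribution, the nets and $\chi_a$. Hence, with independent uniform signs $\xi_a$, the quantity \eqref{eq:ghost} is at most
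\begin{equation}\label{eq:sym}
\E\sup_{\calC,u,J}\sum_a w_a\big(\xi_a(F_0(x_a)-F_0(x'_a))-\theta_0\chi_a\big).
\end{equation}

\paragraph{Chaining.} Condition on the pairs. For $0\leq h\leq H$, let
\[
D_h(a)=w_a\big((F_h-F_{h+1})(x_a)-(F_h-F_{h+1})(x'_a)\big).
\]
There is a constant $C$ with $|D_h(a)|\leq Cw_a\theta_h\chi_a$. For $h<H$, this follows from $|F_h-F_{h+1}|\leq9\theta_h$. For $h=H$, we use that $x_a$ and $x'_a$ lie in the same cluster, so that $|F_H(x_a)-F_H(x'_a)|\leq|\psi(x_a)-\psi(x'_a)|+6\theta_H\lesssim\theta_H$.

Put $\kappa_h=\theta_0/(C^2(H+1)W\theta_h^2)$. Then $\sum_h\kappa_hD_h(a)^2\leq w_a\theta_0\chi_a$, so the sum in \eqref{eq:sym} is at most
\[
\sum_{h=0}^H\sum_a\big(\xi_aD_h(a)-\kappa_hD_h(a)^2\big).
\]
For a fixed vector $v$ and $\kappa>0$, we have $\E\exp(2\kappa\sum_a(\xi_av_a-\kappa v_a^2))\leq1$. By Jensen's inequality, the expected maximum of $\sum_a(\xi_av_a-\kappa v_a^2)$ over $N$ vectors is at most $\ln N/(2\kappa)$. The vector $D_h$ takes at most $N_hN_{h+1}$ values, where $N_{H+1}=1$. By \eqref{eq:Nh}, each level contributes
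\[
O\big(L_0(H+1)\,k\min\{j,\rho^2\}\,WM_\rho^2/\beta\big).
\]
Summing over the $H+1=O(L_0)$ levels proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:block}}

\paragraph{Truncated functions.} For $u\geq0$, let $\varphi_u(t)=(\min\{t,r\}-u)_+$. The functions $\varphi_u\circ f_\calC$ are $1$-Lipschitz, and they vanish if $u\geq r$. Let $\eta=\eps r/M$. Centers farther than $r$ from $Y$ do not affect these functions on $Y$. The other centers lie in $kb$ balls of radius $3r$, whose union has an $\eta$-net of size $k\eps^{-O(1)}$.

Move these centers to the net and round $u$ to a multiple of $\eta$. This produces a family $\mathcal N$ of $1$-Lipschitz functions that approximates every $\varphi_u\circ f_\calC$ to within $2\eta$ on $Y$. A set of size $N\geq k$ has at most $(eN/k)^k$ subsets of size at most $k$. Hence
\[
\lambda:=\ln(2|\mathcal N|)=O(k\log(1/\eps)).
\]

\paragraph{Choosing $\pi$.} Take a grid whose cells have diameter $\eps r$. The number of cells that meet $Y$ is
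\[
O\Big(k\sum_{i<b}(1+2^{-i}/\eps)^d\Big)=O(k\eps^{-d}).
\]
Let $\mu=\max\{1,\lfloor m/(M\lambda)\rfloor\}$. Divide the points in each cell into groups of size $\mu$ and at most one smaller group. Since $\mu\geq m/(2M\lambda)$, the number of groups of size $\mu$ is at most $2M^2\lambda=O(k\eps^{-1/2}\log(1/\eps))$. So there are $O(k\eps^{-d})$ groups. Independently for each group, let $\pi$ send the whole group to a uniformly random member.

Fix $g\in\mathcal N$. If $\mu=1$, then $\pi$ is the identity. Otherwise, $\sum_{x\in Y}(g(\pi(x))-g(x))$ is a sum of independent centered terms, one for each group. The squared lengths of their ranges sum to at most $\mu Mm\eps^2r^2$. By Hoeffding's inequality, the sum exceeds $\eps mr$ in absolute value with probability at most $2\exp(-2m/(\mu M))\leq2e^{-2\lambda}<1/|\mathcal N|$. Fix $\pi$ for which this happens for no $g\in\mathcal N$. Then, for all $\calC$ and $u$,
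\begin{equation}\label{eq:trunc}
\Big|\sum_{x\in Y}\big(\varphi_u(y(x))-\varphi_u(y'(x))\big)\Big|\leq\eps mr+4\eta|Y|\leq5\eps mr .
\end{equation}

\paragraph{Removing the truncation.} Let $v=\max\{u,r\}$, so that $(t-u)_+=\varphi_u(t)+(t-v)_+$ for all $t$. Write $y''=y'/(1-\eps)$. If $y(x)>v$, then $y'(x)\geq y(x)-\eps r\geq(1-\eps)y(x)$. Thus $(y-v)_+\leq(y''-v)_+$ everywhere. Also $\varphi_u(y')\leq\varphi_u(y'')$. Summing these inequalities over $Y$ and using \eqref{eq:trunc} completes the proof. \qed

\section{Lower Bounds}

\subsection{Setup in Unrestricted Dimension}

For $U\geq2z$ and $t\in[-1,1]$, let $\phi_U(t)=U^z-(U^2-Ut_+/4)^{z/2}$. We use the hard cells of \cite{HLW26}, restated for this scaling of $\phi_U$.

\begin{fact}[{\cite[Lemma~3.2]{HLW26}}]\label{fact:cell}
There are absolute constants $c,C>0$ and $\bar\sigma\in(0,1/2]$ with the following property. Let $U\geq2z$, $0<\sigma\leq\bar\sigma$, $N=\lceil c/(\sigma^2\log^3(1/\sigma))\rceil$ and $M=\lceil C\sigma^{-2}\rceil$. There are finite sets $\Gamma$ and $V$ of unit vectors in some $\R^q$, with $|\Gamma|=M$, such that every nonnegative weighting $w$ of $\Gamma$ with at most $N$ nonzero weights satisfies
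\[
\frac1{|V|}\sum_{v\in V}\Big|\sum_{y\in\Gamma}(1-w_y)\,\phi_U(\langle y,v\rangle)\Big|\geq zU^{z-1}M\sigma .
\]
\end{fact}

Let $R\geq2z$ and $U=\sqrt{2R^2-R+1}$, so that $R\leq U\leq\sqrt2R$. Let $(e_i)$ and $(e'_\ell)$ be the standard bases of $\R^K$ and $\R^D$. The dataset $X\subset\R^K\oplus\R^D\oplus\R^q\oplus\R$ consists of the $n=KDM$ points
\[
x_{i\ell y}=\Big(Re_i,\ \frac{e'_\ell}{\sqrt2},\ \frac y{\sqrt2},\ 0\Big),\qquad i\in[K],\ \ell\in[D],\ y\in\Gamma .
\]
We call $i$ the \emph{row}, $\ell$ the \emph{column} and $(i,\ell)$ the \emph{cell} of this point. For $J\subseteq[K]$, let $X_J$ be the union of the rows in $J$. The points and the centers $c_\ell$ below are those of \cite[Section~3.1]{HLW26}. The tilt of $c_*$ is new.

\begin{lemma}\label{lem:centers}
Let $J\subseteq[K]$ with $|J|\leq R^2$. For each $\ell\in[D]$, let $I_\ell\subseteq J$ and $v_\ell\in V$. Let $U_1$ be either $\sqrt{U^2-R/2}$ or $1$. There are center sets $\calC_0\subseteq\calC_1$, with $\calC_0$ depending only on $J$ and $U_1$, that have the following properties.
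\begin{enumerate}
\item $|\calC_1|\leq D+1$ for the first choice of $U_1$, and $|\calC_1|\leq K+D+1$ for the second.
\item Points outside $X_J$ are at distance $U_1$ from both sets. Points of $X_J$ are at distance $U$ from $\calC_0$ and at distance more than $U_1$ from $\calC_1$.
\item $f_{\calC_0}(x_{i\ell y})-f_{\calC_1}(x_{i\ell y})$ equals $\phi_U(\langle y,v_\ell\rangle)$ if $i\in I_\ell$, and equals $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Every point of $X$ has squared norm $R^2+1$. Let $c_*=(-\frac14\sum_{i\in J}e_i,0,0,t)$, with $t$ chosen so that $\|c_*\|^2=R^2-3R/2$. This is possible because $|J|/16\leq R^2/4\leq R^2-3R/2$. The squared distance to $c_*$ is $U^2$ on $X_J$ and $U^2-R/2$ elsewhere.

For the first choice of $U_1$, let $\calC_0=\{c_*\}$. For the second, add the center $(Re_i,0,0,0)$ for each $i\notin J$. It is at distance $1$ from row $i$ and at distance $\sqrt{2R^2+1}>U$ from the other rows.

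To obtain $\calC_1$, add for each $\ell$ the center
\[
c_\ell=\Big(\frac14\sum_{i\in I_\ell}e_i,\ \frac{Re'_\ell}{2\sqrt2},\ \frac{Uv_\ell}{4\sqrt2},\ t_\ell\Big).
\]
The first three components have total squared norm at most $R^2/4$, so we can choose $t_\ell$ with $\|c_\ell\|=R$. Then
\[
\|x_{i\ell'y}-c_\ell\|^2=U^2-\frac U4\langle y,v_\ell\rangle+\frac R2\big(2-\one_{\{i\in I_\ell\}}-\one_{\{\ell'=\ell\}}\big).
\]
Since $U/4<R/2$, this exceeds $U^2$ unless both indicators equal $1$, and it always exceeds $U^2-R/2\geq U_1^2$. The three properties follow.
\end{proof}

\subsection{Lower Bound in Unrestricted Dimension}

\begin{theorem}\label{thm:lbfree}
For every $z\geq1$ there is $\eps_0>0$ such that the following holds for all $k\geq2$, $0<\alpha\leq1$ and $\eps\leq\eps_0$. There is a Euclidean dataset $X$ for which every $\eps$-coreset for $p=\alpha|X|$ has size $\Omega(k\alpha^{-1}\eps^{-2}\Lambda/\log^3(1/\eps))$.
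\end{theorem}
\begin{proof}
Let $R_0=\max\{4,\lceil2z\rceil\}$, $E_z=3\cdot2^z$ and $A_0=9E_z$. Take $\eps_0\leq\bar\sigma/(A_0R_0)$. If $\alpha k<4R_0^{z+2}$, set
\[
R=R_0,\quad j=1,\quad K=\lceil2/\alpha\rceil,\quad D=k-1,\quad U_1=\sqrt{U^2-R/2}.
\]
Otherwise, set
\[
R=\Big\lfloor\min\Big\{\Big(\frac{\alpha k}4\Big)^{\frac1{z+2}},\frac{\bar\sigma}{A_0\eps}\Big\}\Big\rfloor,\quad j=R^2,\quad K=\Big\lfloor\frac{R^{z+2}}\alpha\Big\rfloor,\quad D=\Big\lfloor\frac k2\Big\rfloor,\quad U_1=1 .
\]
In both cases, use Fact~\ref{fact:cell} with $\sigma=A_0\eps R\leq\bar\sigma$. We have $R\geq R_0$, $R^z\asymp\Lambda$, $K\asymp R^{z+2}/\alpha$ and $j\leq K/2$. The sets in Lemma~\ref{lem:centers} have at most $k$ centers. Also $U_1^z\leq(1-c_z)U^z$ for a constant $c_z>0$.

For $|J|=j$, write $n_J=|X_J|=jDM$. In the first case $2n_J\leq p\leq3n_J$, and in the second $2n_J\leq p\leq R^zn_J$. Consequently,
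\begin{equation}\label{eq:C0}
\cost_p(X,\calC_0)=n_JU^z+(p-n_J)U_1^z\leq\min\{(1-c_z/2)\,pU^z,\ E_zR^zn_J\}.
\end{equation}

Suppose that $S$ is an $\eps$-coreset for $p$ with $|S|<KDN/4$. At least $K/2$ rows contain at most $DN/2$ points of $S$. Let $J$ consist of $j$ such rows. Call a cell \emph{sparse} if it contains at most $N$ points of $S$. At least $jD/2$ of the cells in the rows of $J$ are sparse.

\paragraph{The far rows lie in the top $p$ positions.} If $S$ had weight at least $p$ on $X_J$, then $\cost_p(S,\calC_0)$ would equal $pU^z$. This contradicts \eqref{eq:C0} when $\eps_0<c_z/2$. So both $X$ and $S$ have weight less than $p$ on $X_J$. By property~2 of Lemma~\ref{lem:centers}, their top sums under $\calC_0$ and $\calC_1$ include all of this weight. The rest of each top sum is the same under both center sets. Hence, for $E\in\{X,S\}$ and any choice of the $I_\ell$ and $v_\ell$,
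\[
\Delta(E):=\cost_p(E,\calC_0)-\cost_p(E,\calC_1)=\sum_{\ell\in[D]}\sum_{i\in I_\ell}\sum_{y\in\Gamma}w_E(x_{i\ell y})\,\phi_U(\langle y,v_\ell\rangle).
\]

\paragraph{Choosing the extra centers.} Let $\delta_{i\ell}(v)=\sum_{y\in\Gamma}(1-w_S(x_{i\ell y}))\phi_U(\langle y,v\rangle)$. By Fact~\ref{fact:cell}, for each column $\ell$ some $v_\ell\in V$ makes the average of $|\delta_{i\ell}(v_\ell)|$ over its sparse cells with $i\in J$ at least $R^{z-1}M\sigma$. Over all columns, these absolute values sum to at least $R^{z-1}\sigma n_J/2$. One of the two signs accounts for at least half of the sum. Let $I_\ell$ consist of the rows $i\in J$ for which $(i,\ell)$ is sparse and $\delta_{i\ell}(v_\ell)$ has this sign. Then
\[
|\Delta(X)-\Delta(S)|\geq\tfrac14R^{z-1}\sigma n_J=\tfrac94E_z\eps R^zn_J .
\]
The coreset property and \eqref{eq:C0} bound the left-hand side by $2\eps\cost_p(X,\calC_0)\leq2E_z\eps R^zn_J$, a contradiction. Since $\sigma\geq\eps$, we conclude that
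\[
|S|\geq\frac{KDN}4\gtrsim\frac{R^{z+2}}\alpha\cdot\frac{k}{\eps^2R^2\log^3(1/\eps)}\asymp\frac{k\Lambda}{\alpha\eps^2\log^3(1/\eps)}.\qedhere
\]
\end{proof}

\subsection{Lower Bound in Fixed Dimension}

Here $z=1$. Let $s_0,\dots,s_d$ be the unit vectors of a regular simplex centered at the origin, and let $R=5d$. For $y\in\R^d$ and $r>0$, let $\calC(y,r)=\{y+Rrs_a:0\leq a\leq d\}$. Thus $\dist(y,\calC(y,r))=Rr$.

\begin{lemma}\label{lem:peak}
If $\|x-y\|\leq5r$, then $\dist(x,\calC(y,r))\leq Rr-\|x-y\|/(2d)$.
\end{lemma}
\begin{proof}
Let $t=\|x-y\|\leq Rr/d$. The simplex has inradius $1/d$, so $\langle x-y,s_a\rangle\geq t/d$ for some $a$. The squared distance from $x$ to the corresponding center is at most $R^2r^2-2Rrt/d+t^2\leq R^2r^2-Rrt/d\leq(Rr-t/(2d))^2$.
\end{proof}

\begin{theorem}\label{thm:lbfixed}
For every $d\geq1$ there are $\eps_0,C_d>0$ such that the following holds for all $n\geq k\geq d+1$ and $\eps\leq\eps_0$. There is a set $X$ of $n$ points in $\R^d$ for which every simultaneous $\eps$-coreset has size $\Omega_d(N_d(k,n,\eps))$. If $n\geq k\eps^{-C_d}$, this remains true when the coreset may use arbitrary points of $\R^d$.
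\end{theorem}
\begin{proof}
Let $K=\lfloor k/(d+1)\rfloor$ and $A_0=80d^2$, and take $\eps_0\leq1/(8A_0)$. Choose a set $O$ of $K$ \emph{origins} at pairwise distance at least $100d$. For each origin $o$ and each level $i\geq1$, let $r_i=4^{-i}$ and choose $g=\Theta(\eps^{-d})$ \emph{sites} in the annulus $\{r_i/2\leq\|x-o\|\leq r_i\}$, at pairwise distance at least $2A_0\eps r_i$. The \emph{neighborhood} of a site of level $i$ is the open ball of radius $A_0\eps r_i$ around it. All neighborhoods are disjoint.

Let $Q=\lceil16g/\eps\rceil$ and $\mu_i=Q^{i-1}$. If $n<Kg$, let $X$ consist of $n$ sites of level $1$. Otherwise, let $I$ be the largest integer with $Kg\sum_{i\leq I}\mu_i\leq n$. Let $X$ contain $\mu_i$ copies of each site of level $i\leq I$, and put the remaining points at an origin. The maximality of $I$ gives $n<2KgQ^I$, so
\begin{equation}\label{eq:I}
I\gtrsim1+\frac{\log(n/k)}{\log(1/\eps)} .
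\end{equation}
Let $S$ be a weighted set that approximates $\cost_p$ for all $p\in[n]$ and all center sets. Call a site \emph{missed} if its neighborhood contains no point of $S$.

\paragraph{The query.} Fix a level $i$ and write $r=r_i$. Suppose that each origin $o$ in a nonempty set $O'\subseteq O$ has a missed site $y_o$ of level $i$ that belongs to $X$. Let
\[
\calC=(O\setminus O')\cup\bigcup_{o\in O'}\calC(y_o,r),\qquad p=|O'|\mu_i .
\]
Then $|\calC|\leq k$. The copies of the sites $y_o$ show that $\cost_p(X,\calC)\geq pRr$.

Put $u=(1-8\eps)Rr=Rr-A_0\eps r/(2d)$, which is at least $4r$. Let $x\in S$, and let $o$ be its nearest origin. If $\|x-o\|\leq4r$, then $\dist(x,\calC)\leq u$. This is immediate for $o\notin O'$. For $o\in O'$ it follows from Lemma~\ref{lem:peak}, since $A_0\eps r\leq\|x-y_o\|\leq5r$. If $\|x-o\|>4r$, then $\dist(x,\calC)\leq\|x-o\|+(R+1)r\leq R\|x-o\|$. By Lemma~\ref{lem:dual},
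\begin{equation}\label{eq:query}
\cost_p(S,\calC)\leq(1-8\eps)pRr+R\,\Sigma,\qquad\text{where }\Sigma=\sum_{\substack{x\in S\\ \dist(x,O)>4r}}w_S(x)\dist(x,O).
\end{equation}
The coreset property therefore forces $\Sigma\geq7\eps pr$.

\paragraph{The first level.} If $S\subseteq X$ and $i=1$, then $\Sigma=0$. So every site of level $1$ in $X$ belongs to $S$. This proves the theorem when $n<Kg$.

\paragraph{The other levels.} Let $2\leq i\leq I$, and suppose that at least half of the $Kg$ sites of level $i$ are missed. Then we can take $|O'|\geq K/2$, so $p\geq K\mu_i/2$. The points of $X$ at levels less than $i$ have total distance to $O$ at most
\[
Kg\mu_ir\sum_{h\geq1}(4/Q)^h\leq\frac{8Kg\mu_ir}{Q}\leq\eps pr .
\]
Every other point of $X$ is within distance $r$ of $O$. Let $p'=\lceil\eps p\rceil$. Since $p\geq Q\geq1/\eps$, we have $p'\leq2\eps p$. Now $\cost_{p'}(X,O)\leq2p'r$, and hence $\cost_{p'}(S,O)\leq3p'r$.

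It follows that the points of $S$ farther than $4r$ from $O$ have total weight less than $p'$. Therefore $\Sigma\leq\cost_{p'}(S,O)\leq6\eps pr$, which contradicts $\Sigma\geq7\eps pr$.

So $S$ meets at least $Kg/2$ neighborhoods at each level $2\leq i\leq I$, and also at level $1$ if $S\subseteq X$. The neighborhoods are disjoint. Thus $|S|\geq KgI/2$ for subsets, and $|S|\geq Kg(I-1)/2$ in general. If $n\geq k\eps^{-C_d}$ for a large enough $C_d$, then $I\geq2$. Both claims now follow from \eqref{eq:I} and $Kg\asymp k\eps^{-d}$.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system (Claude). It has not been checked by a human referee. Facts~\ref{fact:vanilla}, \ref{fact:net} and~\ref{fact:cell} are quoted from the cited sources and are not reproved here. Theorems~\ref{thm:fixed} and~\ref{thm:lbfixed} do not depend on them.

\end{document}
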